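\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\At}{\mathrm{At}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\F}{\mathcal F}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\abar}{\mathbf a}
\newcommand{\bbar}{\mathbf b}
\newcommand{\dbar}{\mathbf d}
\newcommand{\ebar}{\mathbf e}
\newcommand{\zbar}{\mathbf z}

\begin{document}

\title{From $\aleph_1$-categoricity to $\omega$-stability without forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldwin, Laskowski and Shelah showed that an $\aleph_1$-categorical atomic
class with a model of size $\beth_1^+$ is $\omega$-stable. We give a short,
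self-contained proof that uses no forcing, no absoluteness and no division
into cases by cardinal arithmetic.
\end{abstract}

\section{Introduction}

We give an elementary proof of the main theorem of \cite{BLS24}.

\begin{theorem}\label{main}
Let $\At$ be the class of atomic models of a complete theory in a countable
language. Suppose that $\At$ is $\aleph_1$-categorical and that some member of
$\At$ has cardinality $(2^{\aleph_0})^+$. Then $\At$ is $\omega$-stable.
\end{theorem}

Morley \cite{Mor} obtained $\omega$-stability from $\aleph_1$-categoricity in
first order logic by means of Ehrenfeucht--Mostowski models. For an atomic
class, that method calls for models of all sizes below $\beth_{\omega_1}$. Work
of Keisler and Shelah removes the need for large models when
$2^{\aleph_0}<2^{\aleph_1}$; see \cite[Chapter 18]{Bal}. Theorem~\ref{main}
needs no assumption beyond ZFC, and it is described in \cite{BLS25} as the best
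known result in this direction.

The only earlier proof we know is the original one, which we cite in its arXiv
version. It has two substantial parts. The first produces a model of size
$\aleph_1$ all of whose limit types are constrained. This is done by forcing the
model, forcing again to specialize a tree of types, and returning to the ground
model through Keisler's completeness theorem for $L_{\omega_1,\omega}(Q)$
\cite{Kei}. The second part counts the constrained types over a countable model.
It uses the Keisler--Shelah theorem if $2^{\aleph_0}<2^{\aleph_1}$, and the
perfect set theorem with a pigeonhole argument on $\omega_2$ otherwise.

We keep the outline of \cite{BLS24} and replace both parts. For the second, we
observe that the defining rules of constrained types can be composed. One
constrained pair then supplies countably many rules that account for \emph{all}
types. For the first, we build the model directly from finite arrays. Each array
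is an amalgam of two copies of the previous one, chosen so that the copies
disagree as often as possible. An unconstrained limit type would allow one more
disagreement. Beyond basic model theory and closed unbounded sets, we quote only
Vaught's facts on atomic models.

Several ingredients are borrowed. Constrained types, limit types, the statement
of Theorem~\ref{special} and the use of the large model all come from
\cite{BLS24}. So does the idea of using splitting to make two copies of a finite
configuration disagree. Our layered arrays are a variant of the striated
formulas of \cite{BLS16,BLS24}, and Lemma~\ref{glue} corresponds to the
amalgamation lemma for those formulas. The family of finite sets along which we
amalgamate is a form of Velleman's simplified $(\omega,1)$-morass \cite{Vel}, or
of Todorcevic's construction scheme \cite{Tod}. Using such a family in place of
a c.c.c.\ forcing is Velleman's idea. We include a short existence proof, whose
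inductive hypothesis is modelled on Todorcevic's.

Section~\ref{sec2} derives Theorem~\ref{main} from Theorem~\ref{special}, and
Section~\ref{sec3} proves Theorem~\ref{special}.

\section{Constrained pairs, limit types and $\omega$-stability}\label{sec2}
\numberwithin{theorem}{subsection}

Fix a complete theory $T$ in a countable language, and let $\At$ be its class of
atomic models. The letters $K,L,M,N$ stand for members of $\At$. Tuples are
finite, and $\abar\equiv\bbar$ means that $\tp(\abar)=\tp(\bbar)$. We write
$S_{at}(M)$ for the set of types $\tp(\abar/M)$ such that $M\abar$ is an atomic
set. The class $\At$ is \emph{$\omega$-stable} if $S_{at}(M)$ is countable for
countable $M$.

\subsection{Splitting and iterated pairs}

We use the following standard facts \cite{Vau}. The third holds because a
countable atomic set can be mapped elementarily into a countable atomic model.

\begin{fact}\label{vaught}
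\begin{enumerate}
\item An elementary map between finite subsets of two countable atomic models
extends to an isomorphism of the models.
\item If $M\preceq N$, $\ebar\in M$ and $\dbar\in N$, then
$\ebar\dbar\equiv\ebar\dbar'$ for some $\dbar'\in M$.
\item If $M$ is countable, each member of $S_{at}(M)$ is realized in a countable
atomic elementary extension of $M$.
\end{enumerate}
\end{fact}

\begin{definition}
The type $\tp(\abar/M)$ \emph{splits} over a tuple $\ebar\in M$ if there are
$\dbar,\dbar'\in M$ with $\ebar\dbar\equiv\ebar\dbar'$ and
$\abar\dbar\not\equiv\abar\dbar'$. It is \emph{unconstrained} if it splits over
every tuple from $M$, and \emph{constrained} otherwise.

A \emph{pair} $(M,M')$ consists of a countable atomic model $M'$ and a proper
elementary submodel $M$. It is \emph{constrained} if $\tp(\abar/M)$ is
constrained for every tuple $\abar\in M'$.
\end{definition}

A \emph{filtration} of a model $N$ of size $\aleph_1$ is a continuous increasing
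chain $(M_\alpha:\alpha<\omega_1)$ of countable elementary submodels with union
$N$. Two filtrations of $N$ coincide on a club. By Fact~\ref{vaught}(1), any
countable atomic model is the lower half of a copy of any given pair $(M,M')$.
Taking unions at limit stages, we obtain an atomic model of size $\aleph_1$ with
a filtration such that $(M_\alpha,M_{\alpha+1})\cong(M,M')$ for all $\alpha$. We
call it an \emph{iterate} of $(M,M')$.

\subsection{One constrained pair implies $\omega$-stability}

\begin{definition}
A \emph{rule} is a partial function from complete types over $\emptyset$ to
complete types over $\emptyset$. Given a rule $\sigma$ and a tuple $\ebar\in M$,
we say that $(\sigma,\ebar)$ \emph{computes} $\tp(\abar/M)$ if
\[
\tp(\abar\dbar)=\sigma(\tp(\ebar\dbar))\quad\text{for every tuple }\dbar\in M.
\]
\end{definition}

A given $(\sigma,\ebar)$ computes at most one type over $M$. If $\tp(\abar/M)$
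does not split over $\ebar$, then the displayed equation defines a rule that
computes it. Rules mention no parameters, so an isomorphism of models changes
$\ebar$ but leaves $\sigma$ alone.

\begin{proposition}\label{count}
An $\aleph_1$-categorical atomic class with a constrained pair is
$\omega$-stable.
\end{proposition}

\begin{proof}
Let $(M,M')$ be a constrained pair. For each tuple $\abar\in M'$ choose a rule
which, with some tuple from $M$, computes $\tp(\abar/M)$. Let $\Sigma$ be the
closure under composition of these rules and the identity. Then $\Sigma$ is
countable. Let $N$ be an iterate of $(M,M')$, with filtration $(M_\alpha)$.

We claim that for each $\alpha$ and each $\abar\in N$, the type
$\tp(\abar/M_\alpha)$ is computed by a rule in $\Sigma$. Argue by induction on
the least $\gamma$ with $\abar\in M_\gamma$. If $\gamma\le\alpha$, use
$(\mathrm{id},\abar)$. Otherwise $\gamma=\beta+1$ with $\beta\ge\alpha$. As
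$(M_\beta,M_{\beta+1})\cong(M,M')$, some $(\sigma,\ebar)$ with $\sigma\in\Sigma$
computes $\tp(\abar/M_\beta)$. By induction, some $(\tau,\ebar')$ with
$\tau\in\Sigma$ computes $\tp(\ebar/M_\alpha)$. Then $(\sigma\circ\tau,\ebar')$
computes $\tp(\abar/M_\alpha)$, as claimed.

Now let $p\in S_{at}(M)$. Choose a pair $(M,M'')$ and $\abar\in M''$ realizing
$p$. Let $N''$ be an iterate of $(M,M'')$, with filtration $(M''_\alpha)$. By
categoricity there is an isomorphism $f:N''\to N$, and $f(M''_\alpha)=M_\alpha$
for some $\alpha$. Composing $f$ with an isomorphism
$(M,M'')\to(M''_\alpha,M''_{\alpha+1})$ gives an elementary embedding
$g:M''\to N$ with $g(M)=M_\alpha$. By the claim, some $(\sigma,\ebar)$ with
$\sigma\in\Sigma$ computes $\tp(g(\abar)/M_\alpha)$. Hence
$(\sigma,g^{-1}(\ebar))$ computes $p$. There are only countably many rules in
$\Sigma$ and tuples in $M$, so $S_{at}(M)$ is countable.
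\end{proof}

\subsection{Limit types and the large model}

\begin{definition}
A complete type over $N$ is a \emph{limit type} if its restriction to each
countable subset of $N$ is realized in $N$.
\end{definition}

The next theorem is proved in Section~\ref{sec3}. It does not assume
categoricity.

\begin{theorem}\label{special}
If $\At$ has an uncountable member, then it has a member of size $\aleph_1$ over
which there is no unconstrained limit type.
\end{theorem}

\begin{lemma}\label{down}
If there is an unconstrained limit type over some atomic model, then there is
one over an atomic model of size $\aleph_1$.
\end{lemma}

\begin{proof}
Let $p$ be such a type over $M^*$. Choose an increasing chain
$(M_\alpha:\alpha<\omega_1)$ of countable elementary submodels of $M^*$ so that
$p\rest M_\alpha$ is realized in $M_{\alpha+1}$ and $p\rest M_{\alpha+1}$ splits
over every tuple from $M_\alpha$. Let $N$ be the union. Then $p\rest N$ is an
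unconstrained limit type. If $N$ were countable, some $\abar\in N$ would realize
$p\rest N$, which would then not split over $\abar$. So $|N|=\aleph_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{special}, categoricity and Lemma~\ref{down}, every limit type
over every atomic model is constrained.

Let $M^{**}\in\At$ have size $(2^{\aleph_0})^+$. A set of size $2^{\aleph_0}$
has $2^{\aleph_0}$ countable subsets, each carrying at most $2^{\aleph_0}$
types. Closing off in $\omega_1$ steps therefore gives $M^*\prec M^{**}$ of size
$2^{\aleph_0}$ such that every type over a countable subset of $M^*$ that is
realized in $M^{**}$ is realized in $M^*$. For each tuple $\abar\in M^{**}$, the
type $\tp(\abar/M^*)$ is then a limit type, so it does not split over some
$\ebar_{\abar}\in M^*$.

Closing off in $\omega$ steps, find countable $M\preceq M^*$ and
$M'\preceq M^{**}$ such that $M\subseteq M'$, $M'\not\subseteq M^*$, and
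$\ebar_{\abar}\in M$ for every tuple $\abar\in M'$. Then $(M,M')$ is a
constrained pair, and Proposition~\ref{count} applies.
\end{proof}

\section{Delivering the model}\label{sec3}

It remains to prove Theorem~\ref{special}. The first subsection, which is pure
combinatorics, covers an uncountable linear order by finite sets, each made of
two copies of a smaller one. The second chooses a complete type for each size of
finite set. The third puts the types on the sets and checks the resulting model.

Fix a sequence $(r_k:k<\omega)$ with $1\le r_k\le k+1$ in which every positive
integer occurs infinitely often. Put $m_0=2$ and $m_{k+1}=2m_k-r_k$. By
induction $m_k\ge k+2>r_k$, and the $m_k$ increase strictly.

\subsection{Finding a scheme of finite sets}

Let $F$ be a linear order with $m_{k+1}$ points. Its \emph{root} $R(F)$ consists
of its first $r_k$ points, its \emph{left half} $F^0$ consists of its first
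$m_k$ points, and its \emph{right half} is $F^1=R(F)\cup(F\setminus F^0)$. Thus
\[
R(F)\ <\ F^0\setminus R(F)\ <\ F^1\setminus R(F).
\]
Both halves have $m_k$ points, and the order isomorphism between them fixes the
root pointwise. We call $E$ a \emph{piece} of $F$, and write $E\sqsubseteq F$,
if $E$ is reached from $F$ by passing to a half zero or more times. Order
embeddings preserve these notions.

\begin{definition}
A \emph{scheme} on a linear order $I$ is a family $\F$ of finite subsets of $I$,
with sizes among the $m_k$, such that $\F$ covers $I$, pieces of members are
members, and any two members are pieces of a single member.
\end{definition}

\begin{proposition}\label{scheme}
There is a linear order $I$ that carries a scheme and is the union of a
continuous, strictly increasing chain $(I_\alpha:\alpha<\omega_1)$ of countably
infinite initial segments, where each $I\setminus I_\alpha$ has a least element
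$s_\alpha$.
\end{proposition}

\begin{proof}
Say that $F$ \emph{cuts $E$ at $t$} if $E\sqsubseteq F^0$ and
$t=\min(F^0\setminus R(F))$. Call a scheme \emph{rich} if, for each member $E$
and each $t\in E$ other than $\min E$, some member cuts $E$ at $t$. We construct
an increasing chain of rich schemes on the orders $I_\alpha$ and take its union.

On $I_0=\omega$, take all pieces of the sets $\{0,\dots,m_k-1\}$. Each of these
sets is the left half of the next, so this is a scheme. It is rich because each
$t>0$ equals $r_k$ for arbitrarily large $k$. At limit stages take unions.

For the successor step, let $\F=\{E_n:n<\omega\}$ be the rich scheme on
$I_\alpha$. We choose $F_n\in\F$, points $t_n\in F_n\setminus\{\min F_n\}$ and
order embeddings $h_n:F_n\to F_{n+1}$, starting from any $F_0$ and $t_0$. Given
$F_n$ and $t_n$, apply richness finitely many times to find $G\in\F$ such that
$E_n,F_n\sqsubseteq G$ and, for each $t\in F_n\setminus\{\min F_n\}$, some piece
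of $G$ cuts $F_n$ at $t$. Let $F_{n+1}\in\F$ cut $G$ at $t_n$. Let $h_n$ be the
restriction to $F_n$ of the order isomorphism $F_{n+1}^0\to F_{n+1}^1$, and put
$t_{n+1}=h_n(t_n)$. The points of $F_{n+1}$ below $t_{n+1}$ are exactly those of
$F_{n+1}^0$, and we have:
\begin{enumerate}
\item $h_n(F_n)\sqsubseteq F_{n+1}$, the map $h_n$ fixes every point of $F_n$
below $t_n$, and $t_n<t_{n+1}$;
\item $E_n$ is a piece of $F_{n+1}$ lying below $t_{n+1}$;
\item for each $t\in F_n\setminus\{\min F_n\}$, some piece of $F_{n+1}$ cuts
$h_n(F_n)$ at $h_n(t)$.
\end{enumerate}

Let $I_{\alpha+1}$ be the direct limit of the orders $F_n$ under the maps $h_n$,
and let $s_\alpha$ be the common image of the $t_n$. By (1), a point of $F_n$
below $t_n$ is fixed by all later maps, and we identify it with its image in the
limit. By (2), this identifies $I_\alpha$ with the set of predecessors of
$s_\alpha$. Now take all pieces of the images of the $F_n$ in $I_{\alpha+1}$.
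This family is a scheme by (1), it contains $\F$ by (2), and it is rich by (3).
\end{proof}

\subsection{Layered arrays}

From now on, assume that $\At$ has an uncountable member. Rows of an array are
numbered from $0$, and its type is the type of the tuple of its entries. An
array with $m_{k+1}$ rows has a root and two halves, obtained by taking the
corresponding sets of rows.

\begin{definition}
A finite array with $m$ rows and at least one column is \emph{layered} by a
chain $K_0\preceq\dots\preceq K_{m-1}$ of countable atomic models if row $i$
lies in $K_i$ for each $i$, and the first entry of row $i$ is outside $K_{i-1}$
for each $i>0$.
\end{definition}

We may \emph{widen} a layered array by appending finitely many elements of $K_i$
to row $i$. The other places in the new columns are filled by repeating the
first entry of their row. The result is layered by the same chain.

\begin{lemma}\label{glue}
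Let $A$ and $B$ be layered $m_k\times\ell$ arrays whose first $r_k$ rows have
the same type. Then there is a layered $m_{k+1}\times\ell$ array whose left half
has the type of $A$ and whose right half has the type of $B$.
\end{lemma}

\begin{proof}
Write $m=m_k$ and $r=r_k$, and let $A$ and $B$ be layered by $(K_i)$ and
$(L_i)$. By Fact~\ref{vaught}(1), there is an isomorphism $h:L_{r-1}\to K_{m-1}$
taking the first $r$ rows of $B$ to those of $A$. Extend $h$ to an isomorphism
from $L_{m-1}$ onto an elementary extension of $K_{m-1}$. The rows of $A$,
followed by the last $m-r$ rows of $h(B)$, form an array with halves $A$ and
$h(B)$. It is layered by
$K_0\preceq\dots\preceq K_{m-1}\preceq h(L_r)\preceq\dots\preceq h(L_{m-1})$.
\end{proof}

Fix an enumeration in order type $\omega$ of the formulas $\varphi(y,\zbar)$.

\begin{proposition}\label{types}
There are integers $\ell_0<\ell_1<\cdots$ and types $\theta_k$ of layered
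$m_k\times\ell_k$ arrays such that every array $C$ of type $\theta_{k+1}$ has
the following properties. Here $\ebar$ is the root of $C$, with all $\ell_{k+1}$
columns, and $C^0,C^1$ consist of the first $\ell_k$ columns of its two halves.
\begin{enumerate}
\item[(a)] Both $C^0$ and $C^1$ have type $\theta_k$.
\item[(b)] Let $\varphi(y,\zbar)$ be one of the first $k$ formulas, and let
$\dbar$ be a tuple from the first $\ell_k$ columns of rows $0,\dots,i$. If
$\varphi(y,\dbar)$ has a solution, it has one in row $i$.
\item[(c)] Suppose that $C$ is layered by $(K_i)$, and that $\abar$ from $C^0$
and $\bbar$ from $C^1$ are tuples of the same length, at most $k$. If
$\tp(\bbar/K_{m_k-1})$ splits over $\ebar$, then
$\abar\ebar\not\equiv\bbar\ebar$.
\end{enumerate}
\end{proposition}

\begin{proof}
By L\"owenheim--Skolem there is a pair, and hence a layered $2\times1$ array.
Let $\theta_0$ be its type and $\ell_0=1$.

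Suppose $\theta_k$ is given, and write $m=m_k$ and $r=r_k$. An \emph{amalgam} is
a layered array $C$ with $m_{k+1}$ rows and at least $\ell_k$ columns that
satisfies (a). Amalgams exist by Lemma~\ref{glue}. A \emph{test} $(u,v)$
consists of two sequences of positions in an $m\times\ell_k$ array, of the same
length, at most $k$. There are finitely many tests. An amalgam $C$ with root
$\ebar$ \emph{passes} the test $(u,v)$ if
\[
C^0(u)\,\ebar\not\equiv C^1(v)\,\ebar,
\]
where $C^0(u)$ and $C^1(v)$ are the tuples of entries in the given positions.
This depends only on the type of $C$.

Choose an amalgam that passes as many tests as possible. Widening it gives an
amalgam that still passes these tests. So we may assume that it has more than
$\ell_k$ columns and contains the finitely many witnesses required by (b). Let
$\theta_{k+1}$ be its type and $\ell_{k+1}$ its number of columns.

Suppose that (c) fails for $C$, $(K_i)$, $\abar=C^0(u)$ and $\bbar=C^1(v)$. Then
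$C$ does not pass $(u,v)$, and there are $\dbar_0,\dbar_1\in K_{m-1}$ with
$\ebar\dbar_0\equiv\ebar\dbar_1$ and $\bbar\dbar_0\not\equiv\bbar\dbar_1$. By
Fact~\ref{vaught}(2), choose $\dbar\in K_{r-1}$ with
$\ebar\dbar\equiv\ebar\dbar_0$. For at least one $\dbar'\in\{\dbar_0,\dbar_1\}$
we have
\[
\ebar\dbar\equiv\ebar\dbar'\qquad\text{and}\qquad
\abar\dbar\not\equiv\bbar\dbar'.
\]
The left half of $C$ is layered by $K_0,\dots,K_{m-1}$. Widen it to an array $A$
by appending $\dbar$ to row $r-1$. The right half of $C$ is layered by
\[
K_0,\dots,K_{r-2},\ K_{m-1},\ K_m,\dots,K_{m_{k+1}-1},
\]
in which $K_{m-1}$ is the model for row $r-1$. Widen it to an array $B$ by
appending $\dbar'$ to row $r-1$.

Since $\ebar\dbar\equiv\ebar\dbar'$, Lemma~\ref{glue} gives an amalgam $D$ whose
halves have the types of $A$ and $B$. The old columns of $A$ and $B$ are the
halves of $C$, so $D$ passes every test that $C$ passes. It also passes $(u,v)$,
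because $\abar\dbar\not\equiv\bbar\dbar'$. This contradicts the choice of
$\theta_{k+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{special}}

Take $I$, $(I_\alpha)$, $(s_\alpha)$ and a scheme $\F$ on $I$ from
Proposition~\ref{scheme}. Each finite subset of $I$ lies in arbitrarily large
members of $\F$.

\medskip\noindent\textbf{The model.}
Introduce variables $x_{t,j}$ for $t\in I$ and $j<\omega$. To each $F\in\F$ of
size $m_k$ assign the type $\theta_k$ in the variables
$(x_{t,j}:t\in F,\ j<\ell_k)$. By Proposition~\ref{types}(a), the type assigned
to $F$ includes those assigned to its pieces. Any two members of $\F$ are pieces
of a single member, so the union of all these types is consistent. Realize it by
elements $c_{t,j}$ of some model $\mathfrak M$ of $T$. For $F\in\F$ of size
$m_k$, let $C_F$ be the array $(c_{t,j}:t\in F,\ j<\ell_k)$. Put
\[
N_t=\{c_{w,j}:w\le t,\ j<\omega\},\qquad
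N_{<t}=\bigcup_{w<t}N_w,\qquad N=\bigcup_{t\in I}N_t .
\]

Any finitely many of the $c_{t,j}$ occur together in some $C_F$, which has the
type of a layered array. Hence $N$ is an atomic set, and $c_{t,0}\notin N_{<t}$
for every $t$. By Proposition~\ref{types}(b), applied to large $F$, each $N_t$
satisfies the Tarski--Vaught test in $\mathfrak M$. It follows that $N$ is an
atomic model of size $\aleph_1$, that $(N_{<s_\alpha}:\alpha<\omega_1)$ is a
filtration of $N$, and that each $C_F$ is layered by $(N_t:t\in F)$.

\medskip\noindent\textbf{Its limit types.}
Suppose that $p$ is an unconstrained limit type over $N$, in $n$ variables. For
each tuple from $N$, choose witnesses that $p$ splits over it. For club many
$\alpha$, the model $N_{<s_\alpha}$ is closed under this choice. So there is an
uncountable $S\subseteq\{s_\alpha:\alpha<\omega_1\}$ such that $p\rest N_{<s}$
is unconstrained for all $s\in S$.

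For each $s\in S$, choose $\abar_s\in N$ realizing $p\rest N_{<s}$. Choose also
$E_s\in\F$, of size at least $m_n$, such that $s\in E_s$ and $\abar_s$ is a
tuple from $C_{E_s}$. Shrinking $S$, we may assume that all the $E_s$ have the
same size $m_q$, where $q\ge n$. Fix $t\in S$ with infinitely many predecessors
in $S$, and then fix $s\in S$ with $s<t$ and $s\notin E_t$. Put $\bbar=\abar_t$.
Both $\abar_s$ and $\bbar$ realize $p\rest N_{<s}$.

Call $F\in\F$ \emph{good} if $E_t\sqsubseteq F$ and there are
\begin{itemize}
\item a piece $E$ of $F$ of size $m_q$ with $s\in E$, and
\item a tuple $\abar$ from $C_E$ that has the same type as $\bbar$ over the rows
of $C_F$ indexed below $s$.
\end{itemize}
Any member of $\F$ having both $E_s$ and $E_t$ as pieces is good. Let $F$ be a
good set of least size, with witnesses $E$ and $\abar$. The pieces $E$ and $E_t$
are distinct and of equal size, so neither is $F$. Thus $|F|=m_{k+1}$ for some
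$k\ge q$, and $E\sqsubseteq F^i$ and $E_t\sqsubseteq F^{i'}$ for some $i,i'<2$.
We make three observations.

First, $i\ne i'$, since otherwise $F^{i'}$ would be good.

Second, $s\notin R(F)$. Otherwise the order isomorphism $\pi:F^i\to F^{i'}$
fixes $s$ and every point below it. The arrays $C_{F^i}$ and $C_{F^{i'}}$ then
have the same type and the same rows below $s$. So the tuple $\abar'$ from
$C_{\pi(E)}$ that corresponds to $\abar$ has the same type as $\abar$, and hence
as $\bbar$, over those rows. Then $\pi(E)$ and $\abar'$ witness that $F^{i'}$ is
good, contrary to minimality.

Third, $i=0$ and $i'=1$. Otherwise $s\in F^1\setminus R(F)$ and $t\in F^0$,
contradicting $s<t$.

So $\abar$ is a tuple from $C_{F^0}$, $\bbar$ is a tuple from $C_{F^1}$, both
have length $n\le k$, and $R(F)<s\le\max F^0$. Let $\ebar$ be the root of $C_F$.
Its rows are indexed below $s$, so $\abar\ebar\equiv\bbar\ebar$. On the other
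hand, $\ebar\in N_{<s}$ and $\tp(\bbar/N_{<s})=p\rest N_{<s}$ is unconstrained.
This type therefore splits over $\ebar$, and so does its extension
$\tp(\bbar/N_{\max F^0})$. Since $C_F$ is layered by $(N_w:w\in F)$,
Proposition~\ref{types}(c) gives $\abar\ebar\not\equiv\bbar\ebar$, a
contradiction.

This proves Theorem~\ref{special}, and with it Theorem~\ref{main}. \qed

\end{document}
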